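\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\res}{\mathord{\restriction}}

\title[Generating sets of prescribed isomorphism type]{Generating sets of prescribed isomorphism type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Benhamou, Cummings, Goldberg, Hayut and Poveda: every well-founded $\sigma$-directed partial order can be forced to be isomorphic to a $\subseteq^*$-generating set of an ultrafilter on $\omega$, and likewise for $\kappa^+$-directed orders and normal ultrafilters on a supercompact cardinal $\kappa$. The original proof predicts the ultrafilter with a diamond sequence and then reflects to an intermediate model. We add Mathias generics for all families of names at once and select the generating set afterwards, so that neither step is needed. In particular, on $\omega$ a ccc forcing suffices over any ground model.
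\end{abstract}
\maketitle

\section{Introduction}

Many properties of an ultrafilter, such as its character or whether it is a $P$-point, can be read off from the order structure of a family that generates it. Here $\mathcal{B}\subseteq U$ \emph{generates} $U$ if each member of $U$ contains a member of $\mathcal{B}$ up to a bounded set, and $\mathcal B$ is ordered by reverse almost inclusion $\supseteq^*$. The classical example is Kunen's \cite[Ch.~VIII, Ex.~A10]{Kunen}, in which iterated Mathias forcing produces an ultrafilter on $\omega$ with a well-ordered generating set. Benhamou, Cummings, Goldberg, Hayut and Poveda \cite{BCGHP} investigated which other orders can occur.

\begin{definition}[\cite{BCGHP}]
A filter is a \emph{simple $P_{\DD}$-point} if it has a generating set $\mathcal{B}$ for which $(\mathcal{B},\supseteq^*)$ is isomorphic to the partial order $\DD$.
\end{definition}

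\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{BCGHP}}]\label{thm:original}
Let $\DD$ be a well-founded partial order, and let $\lambda$ be the order type of a well-ordering which extends it.
\begin{enumerate}
\item If $\DD$ is $\sigma$-directed, then some ($\lambda^+$-directed closed) $*$ ccc forcing adds a simple $P_{\DD}$-point ultrafilter on $\omega$.
\item If $\kappa$ is supercompact, $\DD$ is $\kappa^+$-directed and $\mu>\lambda$ is regular, then some ($\kappa$-cc) $*$ ($\mu$-directed closed) $*$ ($\kappa$-directed closed $\kappa^+$-cc) forcing adds a normal simple $P_{\DD}$-point ultrafilter on $\kappa$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof of both parts. We obtain them in the following form, which has no $\lambda^+$-directed closed or $\mu$-directed closed factor.

\begin{theorem}\label{thm:main}
Let $\kappa$ be $\omega$ or an indestructibly supercompact cardinal, and let $\DD$ be well-founded and $\kappa^+$-directed. Then some $\kappa$-directed closed $\kappa^+$-cc forcing adds a uniform simple $P_{\DD}$-point ultrafilter on $\kappa$, which is normal if $\kappa>\omega$.
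\end{theorem}

The natural plan is to iterate Mathias forcing along $\DD$, in the style of Hechler \cite{Hechler}, diagonalizing at $d$ a part of the final ultrafilter which lives below $d$. The obstacle is that the final ultrafilter is not available while the iteration is being defined. The proof in \cite{BCGHP}, the only earlier one we know, therefore forces a diamond sequence, uses it to guess names for ultrafilters along an iteration indexed by $\lambda^+\times\DD$, reflects to an intermediate model at a point where the guess was correct, and there extracts a diagonal copy of $\DD$.

We do none of this. Our iteration runs along $\DD$ itself, and at $d$ it adds a Mathias generic $B_{(d,F)}$ for \emph{every} set $F$ of names below $d$. In the extension we look for an ultrafilter $U$ with a single property: if $U$ contains all the sets named in $F$, then it contains $B_{(d,F)}$. Such an ultrafilter is built greedily. Given a name $\dot U$ for it, the names below $d$ which are forced into $\dot U$ form a ground model set $F_d$. Whatever this set turns out to be, the iteration has already diagonalized it, and the sets $B_{(d,F_d)}$ form the required generating set.

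Several ingredients come from earlier work. Gitik and Shelah \cite[\S1]{GitikShelah} force at each stage of a linear iteration with a product over all normal ultrafilters; they then use a huge cardinal to find an increasing chain of ultrafilters in intermediate models. Putting $\kappa$ into the stems of a master condition is the method of D\v{z}amonja and Shelah \cite{DzSh} (see \cite{BT} for an exposition), and Lemma~\ref{lem:greedy} isolates the recursion by which this is done in \cite[Theorem 4.7]{BCGHP}. Section~\ref{sec:iteration} adapts the standard arguments of \cite[\S3]{BCGHP}, and the use of names which are outright forced into the ultrafilter is taken from \cite[Definition 4.1 and Claim 4.3]{BCGHP}. The new point is Proposition~\ref{prop:select}: when all sets of names are used, the generating set can be selected in the full extension, and no restriction of $U$ has to belong to an intermediate model.

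Theorems \ref{thm:main} and \ref{thm:original} are proved in Sections \ref{sec:iteration} and \ref{sec:absorbing}. In Section~\ref{sec:applications} we recover the accompanying results of \cite{BCGHP} on the value of $2^\kappa$ and on the club filter.

\section{Some preliminaries}

Throughout, $\kappa$ is $\omega$ or inaccessible, and $\DD=(D,\le)$ is well-founded and \emph{$\kappa^+$-directed}: each subset of size at most $\kappa$ has a strict upper bound. Strictness only excludes orders with a largest element. These are excluded in \cite[\S2]{BCGHP} as well, since one set cannot generate a uniform ultrafilter. Note that $\DD$ stays $\kappa^+$-directed after $\kappa^+$-cc forcing, because each new subset of size at most $\kappa$ is covered by an old one.

For $X,Y\subseteq\kappa$, we write $X\subseteq^*Y$ if $X\setminus Y$ is bounded in $\kappa$, and $\cl(X)$ for the closure of $X$ in $\kappa$. The empty intersection is $\kappa$. In a forcing, $q\le p$ means that $q$ is stronger. A forcing is \emph{$\kappa$-directed closed} if its directed subsets of size ${<}\kappa$ have lower bounds; for $\kappa=\omega$ this always holds. A \emph{nice name} is a name $\bigcup_{\xi<\kappa}\{\check\xi\}\times A_\xi$, where each $A_\xi$ is an antichain. Every name for a subset of $\kappa$ is forced to equal a nice name.

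Beyond basic forcing we use two standard facts, and only for $\kappa>\omega$.

\begin{fact}[Laver \cite{Laver}]\label{fact:laver}
If $\kappa$ is supercompact, then some $\kappa$-cc forcing makes it \emph{indestructibly supercompact}, that is, supercompact in every further $\kappa$-directed closed forcing extension.
\end{fact}

\begin{fact}[Silver; see {\cite[\S9]{Cummings}}]\label{fact:lift}
Let $j\colon N\to N'$ be an elementary embedding between transitive models of $\mathrm{ZFC}^-$. If $G$ is $\PP$-generic over $N$, $H$ is $j(\PP)$-generic over $N'$ and $j[G]\subseteq H$, then $\tau^G\mapsto j(\tau)^H$ is an elementary embedding of $N[G]$ into $N'[H]$ which extends $j$.
\end{fact}

\section{The iteration along $\DD$}\label{sec:iteration}

The coordinates of the forcing are pairs $(d,F)$ with $d\in D$, ordered by $(e,F')<(d,F)$ iff $e<d$. We write $I_d$ for the set of coordinates with first entry $d$, and put $I_{<d}=\bigcup_{e<d}I_e$ and $I=\bigcup_{d\in D}I_d$. To each downward closed $J\subseteq I$ we attach a forcing $\PP_J$, and we abbreviate $\PP_{I_{<d}}$ to $\PP_{<d}$ and $\PP_I$ to $\PP$.

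\begin{definition}\label{def:forcing}
These objects are defined by recursion on $\DD$.
\begin{enumerate}
\item $I_d$ consists of all pairs $(d,F)$ where $F$ is a set of nice $\PP_{<d}$-names.
\item A condition in $\PP_J$ is a function $p$ with $\dom p\in[J]^{<\kappa}$ which assigns to each $i=(d,F)\in\dom p$ a pair $(s^p_i,a^p_i)\in 2^{<\kappa}\times[F]^{<\kappa}$. The binary sequence $s^p_i$ is the \emph{stem} of $p$ at $i$.
\item $q\le p$ iff $\dom p\subseteq\dom q$ and, for each $i=(d,F)\in\dom p$, we have $s^p_i\subseteq s^q_i$, $a^p_i\subseteq a^q_i$, and
\begin{equation}\tag{$*$}\label{eq:order}
\text{if $\dot X\in a^p_i$, $\xi\notin\dom s^p_i$ and $s^q_i(\xi)=1$, then }
q\res I_{<d}\Vdash_{\PP_{<d}}\xi\in\dot X.
\end{equation}
\end{enumerate}
\end{definition}

The recursion is legitimate because $\PP_{<d}$ depends only on $I_e$ and $\PP_{<e}$ for $e<d$. Clause \eqref{eq:order} involves only the coordinates ${\le}\,i$. Hence restriction to a downward closed set preserves $\le$, and it follows that $\le$ is transitive. Observe also that \eqref{eq:order} is vacuous when the stem at $i$ acquires no new $1$.

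The \emph{union} of a set of conditions is formed by taking the union of their domains and, at each coordinate $i$, the union of the stems $s_i^p$ and the union of the sets $a_i^p$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Let $J\subseteq I$ be downward closed. If $p\in\PP$ and $r\le p\res J$ in $\PP_J$, then $r\cup p\res(I\setminus J)$ extends both $p$ and $r$. Consequently $\PP_J$ is a complete suborder of $\PP$, and for a $\PP_J$-name $\dot X$ we have $p\Vdash_{\PP}\xi\in\dot X$ iff $p\res J\Vdash_{\PP_J}\xi\in\dot X$.
\item The union of a directed set $A\subseteq \PP$ of size ${<}\kappa$ is a lower bound for $A$. Thus $\PP$ is $\kappa$-directed closed.
\item $\PP$ is $\kappa^+$-cc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the comparison with $p$, the requirements at coordinates in $J$ say that $r\le p\res J$, and the other coordinates are unchanged. In the comparison with $r$, no coordinate of $r$ is changed.

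(2) The union $q$ is a condition since $\kappa$ is regular. We check \eqref{eq:order} for all $p\in A$ simultaneously, by induction on $d$. Given $i=(d,F)$, $\dot X$ and $\xi$ as in \eqref{eq:order}, directedness gives $p'\le p$ in $A$ with $s^{p'}_i(\xi)=1$. Then $p'\res I_{<d}$ forces $\xi\in\dot X$, and $q\res I_{<d}\le p'\res I_{<d}$ by the induction hypothesis.

(3) Since $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma shows that among any $\kappa^+$ conditions there are two with the same stems at all common coordinates. Their union extends both.
\end{proof}

Let $G\subseteq\PP$ be generic over $V$. For $i=(d,F)\in I$, put
\[
F^G=\{\dot X^G\mid \dot X\in F\},\qquad B_i=\{\xi<\kappa\mid s^p_i(\xi)=1\text{ for some }p\in G\}.
\]
The set $B_i$ has a nice name $\dot B_i$ whose $\xi$-th antichain consists of the conditions $\{(i,(s,\emptyset))\}$ with $s\in2^{\xi+1}$ and $s(\xi)=1$. This is a nice $\PP_J$-name for every downward closed $J$ containing $i$. We have not asked that $F^G$ generate a proper filter, so some of the $B_i$ will be bounded. This does no harm.

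\begin{lemma}\label{lem:generic}
Let $i=(d,F)\in I$, let $J=\{k\in I\mid k\not\ge i\}$, and let $Y\subseteq\kappa$ belong to $V[G\cap\PP_J]$.
\begin{enumerate}
\item $B_i\subseteq^*X$ for every $X\in F^G$.
\item If $Y$ is unbounded, then so is $Y\setminus\cl(B_i)$. In particular $Y\not\subseteq^*B_i$.
\item If $Y\cap\bigcap\mathcal{A}$ is unbounded for all $\mathcal{A}\in[F^G]^{<\kappa}$, then so is $Y\cap B_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\dot X\in F$, the conditions $p$ with $\dot X\in a^p_i$ are dense, and they force $\dot B_i\setminus\dom s^p_i\subseteq\dot X$.

We prove (2) and (3) by one density argument. Let $\dot Y$ be a $\PP_J$-name for $Y$, let $p$ force the hypothesis, with $i\in\dom p$, and let $\eta<\kappa$. Choose $q\le p$ and $\xi>\max(\eta,\dom s^p_i)$ such that $q$ forces $\xi\in\dot Y$ and, in case (3), also forces $\xi\in\dot X$ for all $\dot X\in a^p_i$. As $I_{<d}\subseteq J$, all of these are $\PP_J$-names. By Lemma~\ref{lem:basic}(1), the condition $r=q\res J\cup p\res(I\setminus J)\le p$ forces the same statements, and $r(i)=p(i)$.

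Now lengthen the stem of $r$ at $i$ to length $\xi+1$. In case (2) use only zeros, and in case (3) use zeros followed by a $1$ at $\xi$. The result extends $r$, and it forces $\xi\in\dot Y\setminus\cl(\dot B_i)$ or $\xi\in\dot Y\cap\dot B_i$, respectively.
\end{proof}

\section{Absorbing ultrafilters}\label{sec:absorbing}

\begin{definition}
In $V[G]$, a uniform ultrafilter $U$ on $\kappa$ is \emph{absorbing} if for every $i=(d,F)\in I$,
\[
F^G\subseteq U\ \Longrightarrow\ B_i\in U.
\]
\end{definition}

This property is all that the main theorem requires.

\begin{proposition}\label{prop:select}
If $\PP$ forces that $\dot U$ is an absorbing ultrafilter, then it forces that $\dot U$ is a simple $P_{\DD}$-point.
\end{proposition}

\begin{proof}
Working in $V$, define for $d\in D$
\[
F_d=\{\dot X\mid \dot X\text{ is a nice $\PP_{<d}$-name and }\Vdash_{\PP}\dot X\in\dot U\}.
\]
Then $i_d=(d,F_d)$ is one of our coordinates, and $\Vdash_{\PP}\dot B_{i_d}\in\dot U$ because $\dot U$ is forced to be absorbing. Let $G$ be generic, and write $U=\dot U^G$ and $B_d=B_{i_d}$.

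If $e<d$, then $\dot B_{i_e}$ is a nice $\PP_{<d}$-name which is forced into $\dot U$. So it belongs to $F_d$, and $B_d\subseteq^*B_e$ by Lemma~\ref{lem:generic}(1). If $e\not\le d$, then $i_d\not\ge i_e$. Since $B_d\in U$ is unbounded, Lemma~\ref{lem:generic}(2), with $i=i_e$ and $Y=B_d$, gives $B_d\not\subseteq^*B_e$. Thus $d\mapsto B_d$ is an isomorphism of $\DD$ with $(\{B_d\mid d\in D\},\supseteq^*)$.

It remains to see that these sets generate $U$. Let $X=\tau^G\in U$, and let $\dot X$ be a nice name for the set which is $\tau$ if $\tau\in\dot U$, and $\kappa$ otherwise. Then $\dot X^G=X$ and $\Vdash_{\PP}\dot X\in\dot U$. By the $\kappa^+$-cc, the conditions in the antichains of $\dot X$ have at most $\kappa$ coordinates altogether. By $\kappa^+$-directedness these all lie in some $I_{<d}$. Hence $\dot X\in F_d$, and $B_d\subseteq^*X$.
\end{proof}

We now construct absorbing ultrafilters. The order $<$ on $I$ is well-founded, so we can fix in $V$ a well-ordering $\prec$ of $I$ which extends it. In both cases we go through the coordinates in the order $\prec$ and accept $B_i$ whenever we can. The two subsections are independent of each other.

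\subsection{At a supercompact cardinal}

We first treat one condition and one ordinal, in the ground model.

\begin{lemma}\label{lem:greedy}
Let $\xi<\kappa$, and suppose that all stems of $p\in\PP$ have length $\xi$. Then there is $q\le p$ such that for each $i\in\dom p$, either $q\Vdash\xi\in\dot B_i$, or $q\Vdash\xi\notin\dot X$ for some $\dot X\in a^p_i$.
\end{lemma}

\begin{proof}
We build a decreasing sequence starting from $p$, with one step for each $i\in\dom p$ in $\prec$-increasing order, taking unions at limits and at the end. Let $r$ be the condition with which we reach $i=(d,F)$; inductively, $r(i)=p(i)$. If $r\res I_{<d}$ forces $\xi\in\dot X$ for all $\dot X\in a^p_i$, append a $1$ to the stem at $i$. Otherwise, use Lemma~\ref{lem:basic}(1) to strengthen $r$ on $I_{<d}$ alone so that it forces $\xi\notin\dot X$ for some $\dot X\in a^p_i$. Either way only coordinates ${\le}\,i$ change, so the coordinates still to be treated keep their original values.
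\end{proof}

\begin{lemma}\label{lem:measurable}
If $\kappa$ is supercompact in $V[G]$, then $V[G]$ contains an absorbing normal ultrafilter on $\kappa$.
\end{lemma}

\begin{proof}
Let $N=(H_\chi)^V$ for a sufficiently large regular $\chi$, so that $\PP\in N$ and $N[G]=(H_\chi)^{V[G]}$. Work in $V[G]$. Let $\theta=|N|$, and take an elementary $j\colon V[G]\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$ and ${}^{\theta}M\subseteq M$. Since $\PP$ adds no sequences of ordinals of length ${<}\kappa$, Lemma~\ref{lem:basic}(2) is still true of $\PP$ in $V[G]$. By elementarity and the closure of $M$, every directed subset of $j(\PP)$ of size at most $\theta$ has its union as a lower bound in $j(\PP)$.

In particular, the union $m$ of $j[G]$ is a lower bound for $j[G]$. The map $j$ fixes stems and acts pointwise on sets of size ${<}\kappa$. So, by genericity, $\dom m=j[I]$, and for $i=(d,F)\in I$ the stem $s^m_{j(i)}$ has length $\kappa$ and $a^m_{j(i)}=j[F]$. Lemma~\ref{lem:greedy} holds in $N$, and $j\res N\colon N\to j(N)$ is elementary. Applying the lemma in $j(N)$ to $m$ and $\xi=\kappa$, we get $q\le m$ such that for each $i=(d,F)\in I$,
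\begin{equation}\tag{$**$}\label{eq:master}
q\Vdash\kappa\in j(\dot B_i)\qquad\text{or}\qquad q\Vdash\kappa\notin j(\dot X)\text{ for some }\dot X\in F.
\end{equation}
There are at most $\theta$ nice $\PP$-names $\dot X$ in $V$. By the closure of $j(\PP)$, we may strengthen $q$ so that it decides $\kappa\in j(\dot X)$ for all of them. Define, still in $V[G]$,
\[
U=\{\dot X^G\mid \dot X\in V\text{ is a nice $\PP$-name and }q\Vdash\kappa\in j(\dot X)\}.
\]

To verify that $U$ is as required, let $H\subseteq j(\PP)$ be generic over $V[G]$ with $q\in H$. Then $j[G]\subseteq H$, so Fact~\ref{fact:lift} extends $j\res N$ to $j^*\colon N[G]\to j(N)[H]$. By the choice of $q$, a set $X\subseteq\kappa$ of $N[G]$ is in $U$ iff $\kappa\in j^*(X)$. All subsets of $\kappa$ in $V[G]$, and all $\kappa$-sequences of them in $V[G]$, belong to $N[G]$. Hence $U$ is a normal ultrafilter in $V[G]$. Finally, if $F^G\subseteq U$, then the second alternative in \eqref{eq:master} fails, and so $B_i\in U$.
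\end{proof}

\subsection{The countable case}

\begin{lemma}\label{lem:countable}
If $\kappa=\omega$, then $V[G]$ contains an absorbing ultrafilter.
\end{lemma}

\begin{proof}
Call a family \emph{centered} if each of its finite subfamilies has infinite intersection. In $V[G]$, define $S\subseteq I$ by recursion on $\prec$, putting $i=(d,F)$ into $S$ iff
\[
\{B_k\mid k\in S,\ k\prec i\}\cup F^G\quad\text{is centered.}
\]
Then $\{B_k\mid k\in S\}$ is centered. Indeed, let $k_1\prec\dots\prec k_n\prec i$ be in $S$, where $n\ge0$. No $k_l$ is ${\ge}\,i$, and $i\in S$, so Lemma~\ref{lem:generic}(3) applies to $Y=B_{k_1}\cap\dots\cap B_{k_n}$ and shows that $Y\cap B_i$ is infinite.

Let $U$ be a nonprincipal ultrafilter containing $\{B_k\mid k\in S\}$. If $i=(d,F)$ and $F^G\subseteq U$, then the displayed family is contained in $U$, hence centered. So $i\in S$ and $B_i\in U$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:original}]
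By Lemma~\ref{lem:basic}, $\PP$ is $\kappa$-directed closed and $\kappa^+$-cc. It forces that there is an absorbing ultrafilter, normal if $\kappa>\omega$: this is Lemma~\ref{lem:countable} for $\kappa=\omega$, and follows from indestructibility and Lemma~\ref{lem:measurable} otherwise. Choose a name for such an ultrafilter by the maximum principle, and apply Proposition~\ref{prop:select}. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:original}, let the $\lambda^+$-directed closed or $\mu$-directed closed factor be trivial. Part (1) is the case $\kappa=\omega$. For part (2), first use the $\kappa$-cc forcing of Fact~\ref{fact:laver}, which keeps $\DD$ well-founded and $\kappa^+$-directed, and then apply Theorem~\ref{thm:main}.
\end{proof}

\section{Applications to the power set and the club filter}\label{sec:applications}

The forcing $\PP$ is large, but once the coordinates $i_d$ are known most of it can be discarded.

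\begin{corollary}\label{cor:size}
Let $\kappa$ and $\DD$ be as in Theorem~\ref{thm:main}, and let $\mu\ge|D|$ satisfy $\mu^\kappa=\mu$. Then the forcing in that theorem can be chosen to force $2^\kappa=\mu$.
\end{corollary}

\begin{proof}
Adding $\mu$ Cohen subsets of $\kappa$ is $\kappa$-directed closed and $\kappa^+$-cc, so it preserves our hypotheses. We may therefore assume that $2^\kappa=\mu$ in $V$. Let $\PP$ and $\dot U$ be as in the proof of Theorem~\ref{thm:main}, and let $i_d$ be as in the proof of Proposition~\ref{prop:select}. For large $\chi$, take an elementary submodel $N$ of $H_\chi$ of size $\mu$ which is closed under $\kappa$-sequences and has $\PP$ and every $i_d$ as elements. Put $\QQ=\PP\cap N$.

By elementarity, conditions of $\QQ$ which are compatible in $\PP$ are compatible in $\QQ$, so $\QQ$ is $\kappa^+$-cc. Thus $N$ contains every maximal antichain of $\QQ$, as well as every directed subset of size ${<}\kappa$. By elementarity again, $\QQ$ is a complete suborder of $\PP$ and is $\kappa$-directed closed. Counting nice names shows that $\QQ$ forces $2^\kappa=\mu$.

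Each $\dot B_{i_d}$ is a $\QQ$-name, so $\langle B_d\mid d\in D\rangle\in V[G\cap\QQ]$. The filter which this sequence generates there is $U\cap V[G\cap\QQ]$. This is a uniform ultrafilter of that model, and it is normal if $U$ is.
\end{proof}

A diamond sequence on a regular uncountable $\mu$ implies $\mu^\omega=\mu$, so Corollary~\ref{cor:size} includes \cite[Corollary 1.4]{BCGHP}. We also obtain \cite[Corollary 1.7]{BCGHP}, by passing to closures as is done there.

\begin{corollary}
If $\kappa$ is indestructibly supercompact, then $\PP$ forces that $\kappa$ is supercompact and that the club filter on $\kappa$ is a simple $P_{\DD}$-point.
\end{corollary}

\begin{proof}
Let $\langle B_d\mid d\in D\rangle$ generate the normal ultrafilter $U$ as above. Each club belongs to $U$, so it almost contains some $B_d$, and hence the club $\cl(B_d)$. If $e\le d$, then $\cl(B_d)\subseteq^*\cl(B_e)$. If $e\not\le d$, then $B_d\setminus\cl(B_e)$ is unbounded by Lemma~\ref{lem:generic}(2).
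\end{proof}

\section{Problems}

Large cardinal embeddings enter the argument only in Lemma~\ref{lem:measurable}, where the degree of supercompactness we use exceeds the size of $\PP$.

\begin{question}
Suppose only that $\kappa$ is measurable in $V[G]$. Must $V[G]$ contain an absorbing normal ultrafilter on $\kappa$?
\end{question}

Directedness is used to place each nice name below a single $d\in D$. The method therefore leaves untouched the following problem from \cite[\S6]{BCGHP}.

\begin{question}
Which directed orders that are not $\sigma$-directed can be isomorphic to a generating set of an ultrafilter on $\omega$?
\end{question}

\end{document}
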